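\documentclass[11pt]{amsart}
\usepackage{amssymb,amsthm,amsmath}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\eps}{\varepsilon}
\newcommand{\tn}[1]{\|#1\|_{\R/\Z}}

\title[The sharp transition in phase]{A short proof of the sharp spectral transition in phase for the almost Mathieu operator}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the Jitomirskaya--Liu theorem on the sharp transition in phase for the Diophantine almost Mathieu operator $H$, together with their exact asymptotics of the eigenfunctions. The equation $HF=FH$ separates in the sum and the difference of the matrix indices, and can then be iterated in closed form. The resulting inequality gives localization up to the threshold without Green's functions, block expansions or Lyapunov exponents. It also gives purely absolutely continuous spectrum for every phase at subcritical coupling.
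\end{abstract}
\maketitle

\section{Introduction}

A positive Lyapunov exponent does not decide the spectral type of a quasiperiodic operator. An eigenfunction can tunnel to a distant region where the potential nearly repeats itself, or nearly repeats its mirror image. For an even sampling function with frequency $\alpha$ and phase $\theta$, the accuracy of these two coincidences is recorded by
\[
\beta(\alpha)=\limsup_{|k|\to\infty}-\frac{\ln\tn{k\alpha}}{|k|},\qquad
\delta(\alpha,\theta)=\limsup_{|k|\to\infty}-\frac{\ln\tn{2\theta+k\alpha}}{|k|},
\]
where $\tn{t}=\operatorname{dist}(t,\Z)$. This paper concerns the second mechanism for the almost Mathieu operator $H=H_{\lambda,\alpha,\theta}$ on $\ell^2(\Z)$,
\[
(Hu)(n)=u(n+1)+u(n-1)+V(n)u(n),\qquad V(n)=2\lambda\cos2\pi(\theta+n\alpha).
\]
\emph{We assume throughout that $\alpha$ is irrational and $\beta(\alpha)=0$.} This includes all Diophantine frequencies. By Anderson localization we mean that $\ell^2(\Z)$ has an orthonormal basis of exponentially decaying eigenfunctions.

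Our purpose is to give a simple proof of the following result.

\begin{theorem}[{\cite[Theorem 1.1]{JL}}]\label{main}
For every $\theta\in\R$, the operator $H_{\lambda,\alpha,\theta}$ has
\begin{enumerate}
\item[1.] Anderson localization when $|\lambda|>e^{\delta(\alpha,\theta)}$;
\item[2.] purely singular continuous spectrum when $1<|\lambda|<e^{\delta(\alpha,\theta)}$;
\item[3.] purely absolutely continuous spectrum when $|\lambda|<1$.
\end{enumerate}
\end{theorem}

\noindent{\bf Remark.}
\begin{enumerate}
\item Parts 1 and 2 were conjectured in \cite{J95} and proved by Jitomirskaya and Liu \cite{JL}. Like theirs, our proof of part 2 works for every irrational $\alpha$.
\item Part 3 is due to Avila and Jitomirskaya \cite{AJ2} for Diophantine $\alpha$ and to Avila \cite{Av} in general. In \cite{JL} this part, and the case $2\theta\in\alpha\Z+\Z$ of part 1, are quoted from the literature. Both are proved here.
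\end{enumerate}

Jitomirskaya and Simon \cite{JS} discovered that strong phase resonances exclude eigenvalues. Localization at nonresonant phases was proved by Jitomirskaya \cite{J99} through Lagrange interpolation of box determinants, and the sharp transition in frequency was found in \cite{AYZ,JL1}. Later approaches to arithmetic localization use reducibility of the dual cocycle \cite{GY,GYZ}, or large deviations and a count of the zeros of the determinants \cite{HS}. Pairs $(\alpha,\theta)$ with resonances of both kinds are studied in \cite{HW}.

We know of no earlier proof of Theorem \ref{main} that is simpler than the original one. For part 1, that proof starts from the value of the Lyapunov exponent. It combines a uniformity theorem for interpolation nodes, a choice of boxes for each position of the resonance, a block expansion of Green's functions, and a separate estimate at the resonance.

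The original proof also determines the shape of the eigenfunctions, and so does ours. Write $L=\ln|\lambda|$ and $\delta=\delta(\alpha,\theta)$. For $x\in\Z$ let
\[
d_x=\tn{2\theta+x\alpha},
\]
except that $d_x=1$ if the right side vanishes, which happens for at most one $x$. Given $\ell\in\Z$, let $x_0$ be any minimizer of $d_x$ on $|x|\le2|\ell|$, and put
\[
f(\ell)=\begin{cases}
e^{-L|\ell|},& x_0\ell\le0,\\
e^{-L|\ell|}+d_{x_0}^{-1}e^{-L(|x_0|+|\ell-x_0|)},& x_0\ell>0.
\end{cases}
\]
A generalized eigenfunction is a nonzero solution of $H\phi=E\phi$ with $|\phi(n)|\le C(1+|n|)$. We set $U(n)=(\phi(n),\phi(n-1))^{T}$.

\begin{theorem}[{\cite[Theorem 1.2]{JL}}]\label{decay}
Let $L>\delta$ and let $\phi$ be a generalized eigenfunction. For every $\eps>0$ and all sufficiently large $|\ell|$,
\begin{equation}\label{asym}
f(\ell)e^{-\eps|\ell|}\le\|U(\ell)\|\le f(\ell)e^{\eps|\ell|}.
\end{equation}
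\end{theorem}

\noindent{\bf Remark.}
The function in \cite{JL} has $|\sin\pi(2\theta+x_0\alpha)|$ in place of $d_{x_0}$, which changes $f$ by a bounded factor. If $2\theta\in\alpha\Z+\Z$, then $\delta=0$ and both versions equal $e^{-L|\ell|+o(|\ell|)}$. The further results of \cite{JL}, on the hierarchy of local maxima and the growth of transfer matrices, are not treated here.

\medskip
The new ingredient is an estimate for matrices that commute with $H$. By this we mean arbitrary functions $F:\Z^2\to\C$ such that
\begin{equation}\label{comm}
\begin{split}
&F(a+1,b)+F(a-1,b)+V(a)F(a,b)\\
&\qquad=F(a,b+1)+F(a,b-1)+V(b)F(a,b).
\end{split}
\end{equation}
One example is $\phi(a)\phi(b)$, where $H\phi=E\phi$. Another is the matrix of a spectral projection of $H$.

\begin{theorem}[Commutator estimate]\label{key}
For every $\eps>0$ there is $C=C(\alpha,\eps)$ with the following property. If $\lambda\ne0$, $F$ satisfies \eqref{comm}, and $N$ is an integer with $1\le N\le|a-b|$, then
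\[
|F(a,b)|\min_{|y-a-b|<N}\tn{2\theta+y\alpha}
\le Ce^{\eps|a-b|}\,|\lambda|^{-N}\max_{|a'-a|+|b'-b|\le N}|F(a',b')|.
\]
\end{theorem}

The reason is that $V(a)-V(b)$ is a sine in $a+b$ times a sine in $b-a$. Equation \eqref{comm} therefore reads $\lambda F=D'D''F$, where $D'$ and $D''$ are Askey--Wilson operators \cite{AW} in these two variables. Their $N$th powers are explicit divided differences, whose coefficients are subexponential apart from a single small denominator. Part 1 of Theorem \ref{main} follows by using the estimate with two values of $N$ and multiplying the results.

Several ingredients have precedents. Riedel \cite{R1,R2} studied the almost Mathieu operator through difference equations on $\Z^2$ arising from the rotation algebra. One of them, the second equation in \cite[(A1.1)]{R2}, is an energy-independent relative of \eqref{comm}. The formula for the powers of the Askey--Wilson operator is Cooper's \cite{Co}. Its denominators are products of differences of cosines, as in the interpolation argument of \cite{J99}, and we bound them with a weak form of the sine product estimate in \cite[Lemma 9.7]{AJ1}. We include proofs of the formula and of the bound. We have not found Theorem \ref{key}, or this route to localization, in the literature.

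Section \ref{pre} lists the standard facts that we use. Section \ref{loc} proves Theorem \ref{key}, localization, and the upper bound in \eqref{asym}. In Section \ref{pal}, one reflection inequality gives both the singular continuous part and the lower bound. Section \ref{ac} treats $|\lambda|<1$, and the Appendix proves the bound on products of sines.

\section{Preliminaries}\label{pre}

The positive constants $C,c$ may change from line to line. Unless stated otherwise, they may depend on $\lambda,\alpha,\theta,\phi$ and on auxiliary exponents such as $\eps$, but not on the lattice variables. Replacing $\theta$ by $-\theta$ and $\phi(n)$ by $\phi(-n)$ replaces $d_x$ by $d_{-x}$. Also, $\|U(n)\|$ and $\|U(n+1)\|$ are comparable. We may therefore restrict attention to positive sites when convenient.

Define the transfer matrices by
\[
A(\theta)=\begin{pmatrix}E-2\lambda\cos2\pi\theta&-1\\1&0\end{pmatrix},\qquad
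A_k(\theta)=A(\theta+(k-1)\alpha)\cdots A(\theta),
\]
so that $U(n+k)=A_k(\theta+n\alpha)U(n)$. We quote four standard results. Only the first is needed for localization.

\begin{enumerate}
\item[(a)] The spectral measures of $H$ are carried by the energies that have a generalized eigenfunction (Schnol's theorem \cite{Be}). Hence exponential decay of all generalized eigenfunctions implies Anderson localization.
\item[(b)] If $\alpha$ is irrational, $|\lambda|>1$ and $E$ is in the spectrum, the Lyapunov exponent equals $L$ \cite{BJ}. By unique ergodicity \cite{Fu}, for every $\eps>0$,
\begin{equation}\label{transfer}
\sup_\theta\|A_k(\theta)\|\le Ce^{(L+\eps)k},\qquad k\ge0.
\end{equation}
\item[(c)] If $\alpha$ is irrational and the Lyapunov exponent is positive on the spectrum, there is no absolutely continuous spectrum for almost every $\theta$ \cite{Pa}, and therefore for every $\theta$ \cite{LS}.
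\item[(d)] The spectral measures of a Schr\"odinger operator on $\ell^2(\Z)$ are absolutely continuous on the set of energies at which all solutions are bounded. This is part of subordinacy theory; see \cite{JLa,Si}.
\end{enumerate}

We turn to the arithmetic. By the definitions of $\beta$ and $\delta$, for every $\eps>0$ and $\gamma>\delta$,
\begin{equation}\label{arith}
\tn{k\alpha}\ge ce^{-\eps|k|}\quad(k\ne0),\qquad d_x\ge ce^{-\gamma|x|}\quad(x\in\Z).
\end{equation}
The triangle inequality then gives
\begin{equation}\label{sep}
\max\{d_x,d_y\}\ge\tfrac12\tn{(x-y)\alpha}\ge ce^{-\eps|x-y|},\qquad x\ne y.
\end{equation}
In particular, exponentially strong resonances are isolated. For fixed $t,R>0$ and all large $n$,
\begin{equation}\label{isol}
|x|\le Rn\ \text{ and }\ d_x\le e^{-tn}\quad\Longrightarrow\quad d_x=\min_{|y|\le Rn}d_y.
\end{equation}
Finally, a product of sines along an orbit is subexponential apart from its smallest factor.

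\begin{lemma}\label{sines}
For every $\eps>0$ there is $C=C(\alpha,\eps)$ such that, for all $\xi\in\R$ and $n\ge1$,
\[
C^{-1}e^{-\eps n}\min_{0\le k<n}\tn{\xi+k\alpha}
\le\prod_{k=0}^{n-1}|2\sin\pi(\xi+k\alpha)|\le Ce^{\eps n}.
\]
\end{lemma}

The proof is in Appendix \ref{app}.

\section{Localization}\label{loc}

\subsection{The commutator estimate}
For $\xi\in\R$ and $g:\Z\to\C$, let
\[
(D_\xi g)(s)=\frac{g(s+1)-g(s-1)}{2\sin\pi(\xi+s\alpha)}.
\]
The value $(D_\xi^Ng)(s)$ involves only the denominators at sites $y$ with $|y-s|<N$.

\begin{lemma}\label{power}
Suppose that $N\ge1$ and $\rho=\min_{|y-s|<N}\tn{\xi+y\alpha}>0$. Then for every $\eps>0$,
\[
|(D_\xi^Ng)(s)|\le C(\alpha,\eps)\,e^{\eps N}\rho^{-1}\max_{|y-s|\le N}|g(y)|.
\]
\end{lemma}

\begin{proof}
Put
\[
\sigma_y=2\sin\pi(\xi+y\alpha),\qquad \tau_k=2\sin\pi k\alpha,\qquad z_y=-2\cos\pi(\xi+y\alpha),
\]
and let $y_j=s-N+2j$ for $0\le j\le N$. Then
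\begin{equation}\label{nodes}
z_{y_j}-z_{y_i}=\sigma_{s-N+i+j}\,\tau_{j-i}.
\end{equation}
For $i\ne j$ this is nonzero, because $0<i+j<2N$. Consider Newton's divided difference
\[
\Delta_N(s)=\sum_{j=0}^N\frac{g(y_j)}{\prod_{i\ne j}(z_{y_j}-z_{y_i})},\qquad \Delta_0=g.
\]
The usual recursion for divided differences reads
\[
\Delta_N(s)=\frac{\Delta_{N-1}(s+1)-\Delta_{N-1}(s-1)}{z_{s+N}-z_{s-N}}
=\frac{(D_\xi\Delta_{N-1})(s)}{\tau_N}.
\]
Hence $(D_\xi^Ng)(s)=\tau_1\cdots\tau_N\,\Delta_N(s)$. By \eqref{nodes}, the coefficient of $g(y_j)$ in this expression has modulus
\[
\frac{|\tau_{N-j+1}\cdots\tau_N|}{|\tau_1\cdots\tau_j|}\cdot
\frac1{\prod_{0\le i\le N,\ i\ne j}|\sigma_{s-N+i+j}|}.
\]

The first fraction is at most $Ce^{3\eps N}$, by Lemma \ref{sines} and the first inequality in \eqref{arith}. If $j=0$ or $j=N$, the product in the second fraction runs over $N$ consecutive sites of $(s-N,s+N)$. If $0<j<N$, it runs over $N+1$ consecutive sites of that interval with one factor omitted, and the omitted factor is at most $2$. In both cases Lemma \ref{sines} bounds the product below by $ce^{-\eps N}\rho$. Summing over $j$ and renaming $\eps$ completes the proof.
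\end{proof}

\begin{proof}[\bf Proof of Theorem \ref{key}]
Use the coordinates $s=a+b$, $m=b-a$. Write $G(s,m)=F(a,b)$, and set $G(s,m)=0$ when $s+m$ is odd. Since
\begin{equation}\label{factor}
V(a)-V(b)=\lambda\cdot2\sin\pi(2\theta+s\alpha)\cdot2\sin\pi m\alpha,
\end{equation}
equation \eqref{comm} becomes
\[
\lambda G(s,m)=\frac{G(s+1,m+1)-G(s+1,m-1)-G(s-1,m+1)+G(s-1,m-1)}{2\sin\pi(2\theta+s\alpha)\cdot2\sin\pi m\alpha}
\]
wherever the denominator is nonzero. That is, $\lambda G=D'D''G$, where $D'$ is $D_{2\theta}$ acting on $s$ and $D''$ is $D_0$ acting on $m$.

Now fix $(s,m)$ and $N\le|m|$. We may assume $\rho=\min_{|y-s|<N}\tn{2\theta+y\alpha}>0$, since otherwise there is nothing to prove. If $|k-m|<N$, then $0<|k|<2|m|$, so $\tn{k\alpha}\ge ce^{-\eps|m|}$. Thus the equation can be iterated $N$ times. The operators $D'$ and $D''$ act on different variables, so they commute, and
\[
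\lambda^NG(s,m)=\big((D')^N(D'')^NG\big)(s,m).
\]
Applying Lemma \ref{power} in each variable gives
\[
|\lambda|^N|G(s,m)|\le Ce^{3\eps|m|}\rho^{-1}\max_{|s'-s|\le N,\ |m'-m|\le N}|G(s',m')|.
\]
This is the assertion, because $\max\{|s'-s|,|m'-m|\}=|a'-a|+|b'-b|$.
\end{proof}

\subsection{Exponential decay}
For the rest of this section, $L>\delta$ and $\phi$ is a generalized eigenfunction.

\begin{lemma}\label{one}
For every $\eps>0$ and all integers $m,N$ with $1\le N\le|m|$,
\begin{equation}\label{basic}
|\phi(m)|\le Ce^{\eps|m|}e^{-LN}\,\frac{\max_{|n-m|\le N}|\phi(n)|}{\min_{|y-m|<N}d_y}.
\end{equation}
\end{lemma}

\begin{proof}
Fix $a$ with $\phi(a)\ne0$. Let $x_*$ be the integer with $2\theta+x_*\alpha\in\Z$ if there is one, and let $x_*=0$ otherwise. Put $K=|a|+|x_*|$. For $N\le K$ the inequality is trivial, since $d_y\le1$.

For $N>K$, apply Theorem \ref{key} to $F(a',b')=\phi(a')\phi(b')$ at the point $(a,m)$, with $N-K\le|m-a|$ in place of $N$. The sites $y$ in the minimum satisfy $|y-m|<N-|x_*|$. In particular $y\ne x_*$, so $\tn{2\theta+y\alpha}=d_y$. The factor $|\phi(a')|\le C|m|$ is absorbed in $e^{\eps|m|}$.
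\end{proof}

\begin{proof}[\bf Proof of part 1 of Theorem \ref{main}]
Fix $\gamma\in(\delta,L)$. Let $m>0$, and let $x$ minimize $d_y$ on $0<y<2m$. Taking $N=m$ in \eqref{basic} and using \eqref{arith}, we get
\begin{equation}\label{long}
|\phi(m)|\le Ce^{2\eps m}e^{-Lm+\gamma x}.
\end{equation}
If $x\le m$, the right side is at most $Ce^{2\eps m}e^{-(L-\gamma)m}$.

If $x>m$, we also take $N=x-m$. The window $|y-m|<N$ now lies in $(0,2m)$ and misses $x$, so $d_y\ge ce^{-\eps m}$ on it by \eqref{sep}. Hence
\begin{equation}\label{short}
|\phi(m)|\le Ce^{3\eps m}e^{-L(x-m)}.
\end{equation}
The product of \eqref{long} and \eqref{short} is
\[
|\phi(m)|^2\le Ce^{5\eps m}e^{-(L-\gamma)x}\le Ce^{5\eps m}e^{-(L-\gamma)m}.
\]
Choose $\eps<(L-\gamma)/5$. In both cases, and by symmetry also for $m<0$, we obtain
\begin{equation}\label{exp}
|\phi(m)|\le Ce^{-\eta|m|}
\end{equation}
with some $\eta>0$. Localization follows from (a).
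\end{proof}

\subsection{Upper bound on the eigenfunctions}
To get the exact rate, we apply \eqref{basic} at a weighted maximum of $\phi$. Such a point must lie near the origin or near a resonance.

\begin{lemma}\label{peak}
Let $\gamma\in(\delta,L)$. There is $C$ such that for every $\ell$ one can find $x\in\Z$ with
\begin{equation}\label{via}
\|U(\ell)\|\le Cd_x^{-1}e^{-\gamma(|x|+|\ell-x|)}.
\end{equation}
\end{lemma}

\begin{proof}
Let $p$ maximize $|\phi(p)|e^{-\gamma|p-\ell|}$ over $\Z$. Then $\phi(p)\ne0$,
\[
\|U(\ell)\|\le C|\phi(p)|e^{-\gamma|p-\ell|},\qquad\text{and}\qquad
|\phi(n)|\le|\phi(p)|e^{\gamma|n-p|}\quad(n\in\Z).
\]
By the first inequality, it is enough to find $x$ with
\begin{equation}\label{atp}
|\phi(p)|\le Cd_x^{-1}e^{-\gamma(|x|+|p-x|)}.
\end{equation}
For $p$ in any fixed bounded set we can take $x=0$, so assume that $|p|$ is large.

Put $\kappa=L-\gamma$ and $t=\kappa/(4L)$. Use \eqref{basic} at $p$ with $N=\lceil t|p|\rceil$. The maximum there is at most $|\phi(p)|e^{\gamma N}$, so $|\phi(p)|$ cancels. With $\eps=\kappa t/4$, we find a site $x$ such that
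\[
|x-p|\le t|p|,\qquad d_x\le Ce^{\eps|p|-\kappa N}\le e^{-\kappa t|p|/2}.
\]
By \eqref{isol}, $x$ minimizes $d_y$ on $|y|\le2|p|$. Now \eqref{basic} with $N=|p|$ and the boundedness of $\phi$ give
\[
|\phi(p)|\le Cd_x^{-1}e^{-(L-\kappa/2)|p|}.
\]
This implies \eqref{atp}, because $\gamma(|x|+|p-x|)\le\gamma(1+2t)|p|\le(L-\kappa/2)|p|$.
\end{proof}

\begin{proof}[\bf Proof of the upper bound in \eqref{asym}]
Let $x$ be as in \eqref{via}, and again put $\kappa=L-\gamma$. If $|\ell-x|\ge|\ell|$, then \eqref{arith} gives $\|U(\ell)\|\le Ce^{-\gamma|\ell|}$. Otherwise $x$ lies strictly between $0$ and $2\ell$. If $x\ne x_0$, then $d_x\ge ce^{-\kappa|\ell|}$ by \eqref{sep}, so $\|U(\ell)\|\le Ce^{-(L-2\kappa)|\ell|}$. If $x=x_0$, then $x_0\ell>0$ and $|x_0|+|\ell-x_0|\le3|\ell|$.

In all three cases $\|U(\ell)\|\le Ce^{3\kappa|\ell|}f(\ell)$, and $\kappa$ can be taken arbitrarily small.
\end{proof}

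\section{Palindromic arguments}\label{pal}

As in \cite{JS,JL}, we use the Wronskian of an eigenfunction with its mirror image. Those papers evaluate it at the center of the reflection. We evaluate it at the end of the almost palindromic block, where the transfer matrix followed by a flip is nearly an involution. No cases of parity or sign then arise, and one inequality serves on both sides of the transition. The matrix form of the reflection is well known; for a recent use see \cite{Liu}.

\subsection{Singular continuous spectrum}
In this subsection $\alpha$ may be any irrational number.

\begin{lemma}\label{tail}
Let $|\lambda|>1$, let $\phi\in\ell^2(\Z)$ be an eigenfunction of $H$, and put $T(k)=\big(\sum_{n\ge k}|\phi(n)|^2\big)^{1/2}$. For every $\eps>0$ and all large $k>0$,
\[
d_k\,T(k)\ge e^{-(L+\eps)k}.
\]
\end{lemma}

\begin{proof}
Let $J=\left(\begin{smallmatrix}0&1\\1&0\end{smallmatrix}\right)$ and $B=JA_{k+1}(\theta)$. Since $A(\theta)^{-1}=JA(\theta)J$ and $A(-\theta)=A(\theta)$,
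\[
B^{-1}=JA(\theta)A(\theta+\alpha)\cdots A(\theta+k\alpha)=JA_{k+1}(-\theta-k\alpha).
\]
The phases $\theta$ and $-\theta-k\alpha$ differ by at most $d_k$ modulo $1$. By \eqref{transfer} and telescoping,
\begin{equation}\label{invol}
\|B\|\le Ce^{(L+\eps)k},\qquad\|B^{-1}-B\|\le Cd_ke^{(L+\eps)k}.
\end{equation}
Normalize $u=U(0)$ to have length one, and let $v=Bu=(\phi(k),\phi(k+1))^T$. Note that $\|v\|\le T(k)$.

The Wronskian
\[
W(n)=\phi(-n)\phi(k+n+1)-\phi(-n-1)\phi(k+n)
\]
equals $\det(u,v)$ at $n=0$ and tends to zero as $n\to\infty$. The eigenvalue equation gives
\[
W(n)-W(n-1)=\big(V(-n)-V(k+n)\big)\phi(-n)\phi(k+n),
\]
and $|V(-n)-V(k+n)|\le Cd_k$ by \eqref{factor}. Summing over $n\ge1$ and using the Cauchy--Schwarz inequality, we get
\begin{equation}\label{wr}
|\det(u,v)|\le Cd_kT(k).
\end{equation}

Write $v=\zeta u+w$ with $w\perp u$. Then $|\zeta|\le\|v\|$, $\|w\|=|\det(u,v)|$, and
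\[
u=B^{-1}v=Bv+(B^{-1}-B)v=\zeta v+Bw+(B^{-1}-B)v.
\]
Taking norms and using \eqref{invol} and \eqref{wr}, we obtain
\[
1\le T(k)^2+Cd_ke^{(L+\eps)k}T(k).
\]
Since $T(k)\to0$ and $\eps$ is arbitrary, the lemma follows.
\end{proof}

\begin{proof}[\bf Proof of part 2 of Theorem \ref{main}]
Suppose that $H$ has an eigenvalue. Lemma \ref{tail} and its mirror image give $d_k\ge e^{-(L+\eps)|k|}$ for every $\eps>0$ and all large $|k|$. Thus $\delta\le L$. Consequently there are no eigenvalues when $0<L<\delta$. Absolutely continuous spectrum is excluded by (b) and (c).
\end{proof}

\subsection{Lower bound on the eigenfunctions}
We return to $\beta(\alpha)=0$ and $L>\delta$. By \eqref{exp}, a generalized eigenfunction is an eigenfunction, so \eqref{transfer} applies. The transfer matrices have determinant one, and therefore
\begin{equation}\label{lip}
\|U(n)\|\le Ce^{(L+\eps)|n-k|}\|U(k)\|\qquad\text{for all }n,k\in\Z.
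\end{equation}
It remains to check that the mass found in Lemma \ref{tail} lies close to $k$.

\begin{proof}[\bf Proof of the lower bound in \eqref{asym}]
Fix $0<\eps<L/3$. We claim that
\begin{equation}\label{bump}
\|U(k)\|\ge c\,d_k^{-1}e^{-(L+7\eps)|k|}\qquad\text{for all }k\in\Z.
\end{equation}
If $k$ is bounded or $d_k\ge e^{-\eps|k|}$, this follows from \eqref{lip} with $n=0$. So let $k$ be large and positive, with $d_k<e^{-\eps k}$.

Choose $R\ge2$ with $\eta R>L+\eps$, where $\eta$ is the exponent in \eqref{exp}. By \eqref{isol}, $k$ minimizes $d_y$ on $|y|\le2Rk$. Hence \eqref{basic} with $m=N=n$ gives
\[
|\phi(n)|\le Cd_k^{-1}e^{-(L-\eps)n},\qquad k\le n\le Rk.
\]
For $n>Rk$ we use \eqref{exp}. With $k'=\lceil k(L+2\eps)/(L-\eps)\rceil$, it follows that
\[
T(k')\le Cd_k^{-1}e^{-(L+2\eps)k}+Ce^{-\eta Rk}\le\tfrac12d_k^{-1}e^{-(L+\eps)k}.
\]
Since $(L+\eps)(k'-k)\le6\eps k+C$, Lemma \ref{tail} and \eqref{lip} now give
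\[
\tfrac12d_k^{-1}e^{-(L+\eps)k}\le T(k)-T(k')\le\sum_{k\le n<k'}|\phi(n)|\le Ce^{6\eps k}\|U(k)\|.
\]
This proves \eqref{bump}.

By \eqref{lip}, $\|U(\ell)\|$ is bounded below both by $ce^{-(L+\eps)|\ell|}$ and by $ce^{-(L+\eps)|\ell-x_0|}\|U(x_0)\|$. Insert \eqref{bump} with $k=x_0$. When $x_0\ell>0$ we have $|x_0|\le2|\ell|$ and $|\ell-x_0|\le|\ell|$. Hence in all cases $\|U(\ell)\|\ge ce^{-15\eps|\ell|}f(\ell)$. As $\eps$ is arbitrary, Theorem \ref{decay} is proved.
\end{proof}

\section{Absolutely continuous spectrum}\label{ac}

Aubry duality turns localization into absolute continuity for almost every phase \cite{AA,GJLS}. To reach every phase, we use decay in expectation of the dual spectral projections. Decay of this kind was first proved in \cite{JK}, and was combined with duality in \cite{Ka} to study transport. Here it is an immediate consequence of Theorem \ref{key}.

The case $\lambda=0$ is the free Laplacian, so let $0<|\lambda|<1$. Write $H_\theta=H_{\lambda,\alpha,\theta}$ and $\hat H_\omega=\lambda H_{1/\lambda,\alpha,\omega}$. For $u\in\ell^1(\Z)$, define the bounded sequence
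\[
(\mathcal B_\omega u)(n)=\sum_mu(m)\,e^{2\pi im\theta}e^{2\pi in(\omega+m\alpha)}.
\]
Direct substitution gives the duality relation
\begin{equation}\label{dual}
H_\theta\mathcal B_\omega u=\mathcal B_\omega\hat H_\omega u.
\end{equation}
Let $(e_n)$ be the standard basis, and let $\mu_\theta$ be the spectral measure of $H_\theta$ and $e_0$. Define complex measures $\nu_m$, independent of $\theta$, by
\[
\nu_m(S)=\int_0^1\big(\mathbf 1_S(\hat H_\omega)e_0\big)(m)\,d\omega.
\]

\begin{lemma}\label{fourier}
The total variation of $\nu_m$ decays exponentially in $|m|$, and for every $\theta$,
\begin{equation}\label{series}
\mu_\theta=\sum_me^{2\pi im\theta}\nu_m.
\end{equation}
\end{lemma}

\begin{proof}
The matrix $F$ of $\mathbf 1_S(\hat H_\omega)$ commutes with $H_{1/\lambda,\alpha,\omega}$, and its entries have modulus at most $1$. For $m\ne0$, Theorem \ref{key} with $N=|m|$ gives
\[
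|F(m,0)|\le|F(m,0)|^{1/2}\le C\big(e^\eps|\lambda|\big)^{|m|/2}\sum_{|y|<2|m|}\tn{2\omega+y\alpha}^{-1/2},
\]
with $C$ independent of $\omega$ and $S$. All terms of the sum have the same finite integral in $\omega$. Choosing $e^\eps|\lambda|<1$, we see that $\sup_S|\nu_m(S)|$ decays exponentially. The total variation is at most four times this supremum.

If $P$ is a polynomial, then $P(H_\theta)\mathcal B_\omega e_0=\mathcal B_\omega P(\hat H_\omega)e_0$ by \eqref{dual}. Evaluate this at $n=0$ and integrate in $\omega$. Since $(\mathcal B_\omega e_0)(n)=e^{2\pi in\omega}$, the result is
\[
\int P\,d\mu_\theta=\sum_me^{2\pi im\theta}\int P\,d\nu_m.
\]
Thus the two sides of \eqref{series} are compactly supported finite measures with the same moments, and so they coincide.
\end{proof}

\begin{proof}[\bf Proof of part 3 of Theorem \ref{main}]
Fix $\theta$. Let $S$ be the set of $E\in\R$ for which $H_\theta\psi=E\psi$ has an unbounded solution. It is a Borel set. By (d), it suffices to show that $\mathbf 1_S(H_\theta)=0$.

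By the Borel--Cantelli lemma, almost every $\omega$ satisfies $\delta(\alpha,\omega)=0$ and $2\omega\notin\alpha\Z+\Z$. For such $\omega$, part 1 shows that $\hat H_\omega$ has a basis of eigenfunctions in $\ell^1(\Z)$. Let $u$ be one of them, with eigenvalue $E$. By \eqref{dual}, $\psi=\mathcal B_\omega u$ and $\bar\psi$ are bounded solutions of $H_\theta\psi=E\psi$.

These two solutions are linearly independent. Indeed, the frequencies $\pm(\omega+m\alpha)$, $m\in\Z$, are all distinct modulo $1$. So the mean over $n\in\Z$ of $\psi(n)e^{-2\pi in(\omega+m\alpha)}$ is $u(m)e^{2\pi im\theta}$, while the corresponding mean for $\bar\psi$ is zero. Hence all solutions at energy $E$ are bounded, that is, $E\notin S$.

It follows that $\mathbf 1_S(\hat H_\omega)=0$ for almost every $\omega$, so $\nu_m(S)=0$ for all $m$. Applying \eqref{series} at the phase $\theta+n\alpha$ gives $\mu_{\theta+n\alpha}(S)=0$ for every $n$. But $\mu_{\theta+n\alpha}$ is the spectral measure of $H_\theta$ and $e_n$. Therefore $\mathbf 1_S(H_\theta)=0$.
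\end{proof}

\appendix
\section{Products of sines}\label{app}

\begin{proof}[\bf Proof of Lemma \ref{sines}]
Let $t_k=\tn{\xi+k\alpha}$ and $t_*=\min_{0\le k<n}t_k$. We may assume $t_*>0$. We may also assume that $n$ is large, because for bounded $n$ all factors but the smallest are bounded below uniformly in $\xi$.

Fix $0<r<1/2$. The function
\[
h(t)=\ln|2\sin\pi t|+\ln^+\frac r{\tn t}
\]
extends continuously to $\R/\Z$, and its integral is $2r$. By unique ergodicity, $0\le\sum_{k=0}^{n-1}h(\xi+k\alpha)\le3rn$ for large $n$, uniformly in $\xi$. Therefore
\[
-\Sigma\le\sum_{k=0}^{n-1}\ln|2\sin\pi(\xi+k\alpha)|\le3rn,\qquad\text{where}\quad
\Sigma=\sum_{k=0}^{n-1}\ln^+\frac r{t_k}.
\]

Let $q\le n<q'$ be consecutive continued fraction denominators of $\alpha$. Recall that $\tn{k\alpha}\ge1/(2q)$ for $0<|k|<q$, and likewise for $q'$. Also $\tn{q\alpha}\le1/q'$, so $\beta(\alpha)=0$ implies $\ln q'=o(q)$.

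Split $[0,n-1]$ into at most $2n/q$ blocks of at most $q$ consecutive integers. Within a block the points $\xi+k\alpha$ are $1/(2q)$-separated. If we list the numbers $t_k$ of the block as $t_{(0)}\le t_{(1)}\le\cdots$, then $t_{(j)}\ge j/(4q)$. The contribution to $\Sigma$ of the terms with $j\ge1$ is thus at most
\[
\sum_{j\ge1}\ln^+\frac{4qr}j\le\int_0^{4qr}\ln\frac{4qr}t\,dt=4qr
\]
per block. For the terms with $j=0$, apply the same separation argument with $q'$ to the whole of $[0,n-1]$. It shows that every $t_k$ except the smallest is at least $1/(4q')$. Altogether,
\[
\Sigma\le\ln\frac1{t_*}+\frac{2n}q\big(4qr+\ln(4q')\big)\le\ln\frac1{t_*}+9rn
\]
for large $n$. Taking $r\le\eps/9$ proves the lemma.
\end{proof}

\end{document}
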